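\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\N}{\mathbb N}
\newcommand{\KK}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\XX}{\mathcal X}
\newcommand{\MM}{\mathcal M}
\newcommand{\VV}{\mathbf V}
\newcommand{\Hb}{\overline H}
\newcommand{\adm}{\mathrm{adm}}
\newcommand{\ladm}{\mathrm{ladm}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
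\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Admissible cohomology without admissible models]
{Admissible cohomology without admissible models:\\
complexes of mod $p$ representations of $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F\neq\Qp$ be a $p$-adic field and let $G$ be a split reductive group over
$F$ of semisimple rank at least $3$, for example $\GL_n(F)$ with $n\geq4$.
Over every field of characteristic $p$, we construct a bounded complex of
smooth $G$-representations which has admissible cohomology, but is not a direct
summand, in the derived category, of any complex of admissible representations.
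Consequently, the $\Ext$ groups of the admissible and smooth categories differ.
Over fields of infinite transcendence degree, the same holds for the locally
admissible category, in contrast with Pa\v sk\=unas's theorem for $\GL_2(\Qp)$.

The proof uses no information about supersingular representations of $G$. It
plays the bounded amplitude of Heyer's left adjoint to derived parabolic
induction against arbitrarily long Postnikov towers on a Levi subgroup.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F/\Qp$ be a finite extension, let $G=\mathbf G(F)$ for a connected
reductive group $\mathbf G$ over $F$, and let $k$ be a field of characteristic
$p$. Invariants under compact open subgroups are not exact on the category
$\Rep_k(G)$ of smooth representations, so the basic operations of the theory
must be carried out in the derived category $D(G)$. Smooth duality is one
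example \cite{Koh,SS}. Another is Heyer's derived Jacquet functor \cite{Hey}.
Applied to compact inductions, it gives the higher mod $p$ Satake transforms
computed by Bhatia, Jain, Perdue and Savoie \cite{BJPS}.

Both operations preserve the class $D^b_{\adm}$ of bounded complexes with
admissible cohomology. Much of the earlier theory, including Emerton's ordinary
parts \cite{Em1,Em2}, takes place instead in the abelian categories
$\Rep_k^{\adm}(G)$ and $\Rep_k^{\ladm}(G)$ of admissible and locally admissible
representations. One therefore wants to know whether the two settings agree. Is
the natural functor
\begin{equation}\label{eq-real}
D^b\bigl(\Rep_k^{\adm}(G)\bigr)\longrightarrow D^b_{\adm}(G)
\end{equation}
an equivalence? Are the comparison maps on Yoneda $\Ext$ groups
\begin{equation}\label{eq-ext}
\Ext^j_{\adm}(\pi,\pi')\longrightarrow\Ext^j_G(\pi,\pi'),
\qquad
\Ext^j_{\ladm}(\pi,\pi')\longrightarrow\Ext^j_G(\pi,\pi')
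\end{equation}
bijective for admissible $\pi$ and $\pi'$?

The first question has a positive answer for compact groups
\cite[Remark~4.13]{SS}. The locally admissible comparison, which goes back to
\cite[\S3.7]{Em2}, was proved by Pa\v sk\=unas for $\GL_2(\Qp)$ with a fixed
central character \cite[\S5.4]{Pa2}. In higher rank, a negative answer has to
exclude Yoneda extensions whose middle terms are arbitrary admissible
representations, and the supersingular ones are not classified. The purpose of
this paper is to give an obstruction which excludes all of them at once.

\subsection{Main results}
We work under the following hypothesis.
\begin{itemize}
\item[(H)] There is a proper parabolic subgroup $P=UM$ of $G$ such that the
simply connected cover of the derived group of $\mathbf M$ is
$\Res_{E_1/F}\SL_2\times\Res_{E_2/F}\SL_2$, where $E_1,E_2\neq\Qp$.
\end{itemize}
We set $d=\dim_{\Qp}U$. A Dynkin diagram with at least three vertices has two
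nonadjacent vertices. Thus, if $F\neq\Qp$, then (H) holds for every split group
of semisimple rank at least $3$, and in particular for $\GL_n(F)$ with $n\geq4$.
It also holds for quasi-split unitary groups in at least $8$ variables over any
$F$, including $\Qp$.

\begin{theorem}[Complexes without admissible models]\label{thm-A}
Assume \textup{(H)}, and let $k$ be any field of characteristic $p$. There is a
complex $\XX\in D^b_{\adm}(G)$, with cohomology in degrees $-d-1,\dots,0$, such
that no morphism $Q\to\XX$ in $D(G)$ from an admissible representation $Q$ is
surjective on $h^0$.

In particular, $\XX$ is not a direct summand in $D(G)$ of any complex of
admissible representations, bounded or not, and \eqref{eq-real} is not
essentially surjective.
\end{theorem}

For large coefficient fields, we can also rule out locally admissible models.

\begin{theorem}[The locally admissible case]\label{thm-B}
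Assume \textup{(H)}, and suppose that $k$ has infinite transcendence degree over
$\Fp$. There are a complex $\XX\in D^b_{\adm}(G)$, with cohomology in degrees
$-d-1,\dots,0$, and a finite subset of $h^0(\XX)$ which is not contained in the
image of any morphism $Q\to\XX$ from a locally admissible representation $Q$.

In particular, $\XX$ is not a direct summand in $D(G)$ of any complex of locally
admissible representations.
\end{theorem}

\begin{cor}[Comparison of $\Ext$ groups]\label{cor-ext}
Assume \textup{(H)}.
\begin{enumerate}
\item For every $k$, there are admissible $\pi,\pi'$ and an integer
$2\leq j\leq d+2$ for which the first map in \eqref{eq-ext} is not surjective.
Thus \eqref{eq-real} is not full.
\item If $k$ has infinite transcendence degree, the same holds for the second
map in \eqref{eq-ext}, with $\pi$ finitely generated.
\end{enumerate}
\end{cor}

The proof has three steps. First, a generic gluing on the Bruhat--Tits tree
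gives an irreducible admissible representation $\tau_\nu$ of $\SL_2(E_\nu)$ with
infinitely many independent self-extensions $e_{\nu,i}$. Second, the infinite
sum $\sum_i e_{1,i}\otimes e_{2,i}$ defines a class of degree $2$ on
$\tau_1\boxtimes\tau_2$ which is not killed by any admissible cover.

This alone gives no conclusion for $G$. The induced class might be killed by a
representation of $G$ whose derived Jacquet module has that very class as a
Postnikov invariant. The third step is to repeat the class in a long Postnikov
tower. We show that a complex with admissible cohomology which maps onto the top
of the tower must have cohomology in every degree of the tower. Derived Jacquet
modules have amplitude at most $d$, so they cannot do this.

Our results leave some cases open. They do not cover $\GL_3(F)$ or $\GL_n(\Qp)$.
Over finite fields and $\overline{\mathbb F}_p$, we settle the admissible
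comparison but not the locally admissible one. We also do not decide Emerton's
effaceability conjecture \cite[Conjecture~3.7.2]{Em2}.

\subsection{Notation and assumptions}
All coefficient fields have characteristic $p$. Unless decorated otherwise,
$\Ext$ is computed among smooth representations. We write $\ind$ for compact
induction and $V^{(\Sigma)}$ for a direct sum of copies of $V$ indexed by
$\Sigma$. A \emph{cover} of $\pi$ is a surjection $Q\to\pi$. It \emph{kills} a
class in $\Ext^j(\pi,\pi')$ if the pullback of the class to $Q$ is zero.

Let $C$ be a uniform open subgroup of a $p$-adic Lie group. The ring $k[[C]]$ is
noetherian, and a smooth representation is admissible if and only if its dual is
finitely generated over $k[[C]]$; see \cite[\S2.2]{Em1} and \cite[\S1]{Koh}.
Hence admissible representations form a Serre subcategory and satisfy the
descending chain condition. A representation is \emph{locally admissible} if its
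finitely generated subrepresentations are admissible. An irreducible admissible
representation over an algebraically closed field has only scalar endomorphisms,
and so remains irreducible after any extension of scalars.

We write $h^j(X)$ for the cohomology of a complex $X$. The truncation of $X$ to
degrees $j-1$ and $j$ defines the \emph{Postnikov class}
\[
\mathrm p_j(X)\in\Ext^2\bigl(h^j(X),h^{j-1}(X)\bigr).
\]
A morphism $f:Y\to X$ in the derived category satisfies
\begin{equation}\label{eq-nat}
\mathrm p_j(X)\circ h^j(f)=h^{j-1}(f)\circ\mathrm p_j(Y).
\end{equation}

\subsection{Heyer's left adjoint}
Parabolic induction $i_M^G$ is exact and preserves admissibility. The only other
fact that we need about representations of $G$ is the following.

\begin{theorem}[Heyer]\label{thm-heyer}
The functor $i_M^G:D(M)\to D(G)$ has a left adjoint $L(U,-)$. If $Q$ is an
admissible representation of $G$, then the cohomology of $L(U,Q)$ is admissible
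and is concentrated in degrees $-d,\dots,0$.
\end{theorem}

The existence of the adjoint is the main result of \cite{Hey}. The other
assertions are \cite[Propositions~4.1.5 and~4.2.12]{Hey}, combined with
\cite[Propositions~4.8 and~4.9]{SS}; see also \cite[\S4]{Bha}. For finite $k$,
the admissibility is Emerton's theorem on higher ordinary parts \cite{Em2}.

\subsection{Relation to earlier work}
Bhatia \cite{Bha} shows that admissibility of the cohomology of an unbounded
complex can be tested by hypercohomology, and extends the equivalence
\eqref{eq-real} to unbounded complexes for compact groups without $p$-torsion.
For $\GL_2(F)$, Emerton and Pa\v sk\=unas \cite{EP} prove that higher ordinary
parts can be computed inside the locally admissible category.

The main result of \cite{BJPS} for $\GL_2(E)$ shows that, for non-Steinberg
weights, the higher Satake transforms send the noncentral Hecke generator to a
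nilpotent element in every interior degree. Such degrees exist exactly when
$E\neq\Qp$, and the universal supersingular module then has an infinite
dimensional derived Jacquet module. We use this lack of finiteness in the
following form, proved by Schraen \cite{Sch} for quadratic $E$ and by Wu in
general.

\begin{theorem}[{\cite[Theorem~1.1]{Wu}}]\label{thm-wu}
Let $E\neq\Qp$. Over an algebraically closed field of characteristic $p$, an
irreducible supersingular representation of $\GL_2(E)$ with a central character
is not finitely presented.
\end{theorem}

The gluing of injective envelopes in Lemma~\ref{lem-J} is Pa\v sk\=unas's method
\cite{Pa1}. The freedom in such gluings was exploited by Breuil and
Pa\v sk\=unas \cite{BP}. The classes in Subsection~\ref{subsec-KS} are the usual
Kodaira--Spencer classes, and Subsection~\ref{subsec-class} exploits the
familiar failure of the K\"unneth formula for infinite dimensional cohomology.

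\section{A generic representation of \texorpdfstring{$\PGL_2(E)$}{PGL2(E)}}
\label{sec-rank-one}

The aim of this section is Proposition~\ref{prop-tau}, which provides an
irreducible representation with infinitely many self-extensions. For later use,
we construct it inside a family defined over a polynomial ring.

Fix a finite extension $E\neq\Qp$ of $\Qp$, with uniformizer $\varpi$ and residue
field $k_E$, and a finite field $k_0\supseteq k_E$. Set $H=\SL_2(E)$ and
$\Hb=\PGL_2(E)$. Let $K=\PGL_2(\mathcal O_E)$, let $I$ be its upper triangular
Iwahori subgroup, and let $I_1$ be the pro-$p$ radical of $I$. Put
\[
\Pi=\begin{pmatrix}0&1\\ \varpi&0\end{pmatrix},\qquad
N=I\rtimes\langle\Pi\rangle,\qquad
S=\sum_{\lambda\in k_E}\begin{pmatrix}[\lambda]&1\\1&0\end{pmatrix}\in k_0[K].
\]
The action on the barycentric subdivision of the tree gives $\Hb=K*_IN$
\cite{Ser}. It also gives, for every smooth representation $\pi$ of $\Hb$, an
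exact sequence
\begin{equation}\label{eq-tree}
0\longrightarrow\ind_I^{\Hb}\pi\longrightarrow
\ind_K^{\Hb}\pi\oplus\ind_N^{\Hb}\pi\longrightarrow\pi\longrightarrow0.
\end{equation}

\subsection{Gluing injective envelopes}

\begin{lem}\label{lem-J}
There is an admissible representation $(\rho_0,J)$ of $\Hb$ over $k_0$ with the
following properties, which persist under extension of scalars.
\begin{enumerate}
\item For $C\in\{K,N\}$, the representation $J|_C$ is a direct summand of a
finite sum of copies of $C^\infty(C,k_0)$, and $\Hom_C(W,J)\neq0$ for every
nonzero finite dimensional smooth representation $W$ of $C$.
\item We have $S\Pi S=0$ on $J^{I_1}$, and no line in $J^{I_1}$ is stable under
both $K$ and $N$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $J^\circ$ be the direct sum of the injective envelopes of the irreducible
smooth representations of $K$, each taken once. These irreducible
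representations are absolutely irreducible, so $\dim\Hom_K(W,J^\circ)$ is the
length of $W$. Decompose $(J^\circ)^{I_1}=\bigoplus_\chi V_\chi$ under the
characters of $I/I_1\cong k_E^\times$. Then
$V_\chi=\Hom_K(\ind_I^K\chi,J^\circ)$, and $\dim V_\chi=\dim V_{\chi^{-1}}$.

The operator $S:V_\chi\to V_{\chi^{-1}}$ is induced by the standard intertwining
operator $\ind_I^K\chi^{-1}\to\ind_I^K\chi$, whose image is irreducible
\cite{CL}. Hence $\ell_\chi=S(V_{\chi^{-1}})$ is a line in $V_\chi$. If
$\chi\neq\chi^{-1}$, the quadratic relation gives $S\ell_\chi=0$, and we choose
an isomorphism $\theta:V_\chi\to V_{\chi^{-1}}$ taking $\ell_\chi$ to
$\ell_{\chi^{-1}}$. If $\chi=\chi^{-1}$, then $\ind_I^K\chi$ has length two and
$S^2=\pm S$ on $V_\chi$. In this case $V_\chi=\ell_\chi\oplus\ell'_\chi$, where
$\ell'_\chi$ is the kernel of $S$, and we choose an automorphism $\theta$ of
$V_\chi$ which exchanges the two lines.

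The representation $J^\circ|_I$ is an injective envelope of $(J^\circ)^{I_1}$.
Therefore $\theta$ extends to a linear automorphism of $J^\circ$ satisfying
$\theta g=(\Pi g\Pi^{-1})\theta$ for $g\in I$. Let $J=J^\circ\oplus J^\circ$, and
set $\Pi(x,y)=(\theta^{-1}y,\theta x)$. This defines an action of $N$ with
$J|_N\cong\ind_I^NJ^\circ$, and hence an action of $\Hb$. Property (1) follows
from the construction and Frobenius reciprocity.

On $(J^\circ)^{I_1}$, both $\theta$ and $\theta^{-1}$ map the image of $S$ into
its kernel, so $S\Pi S=0$. A line in $J^{I_1}$ stable under $K$ and $N$ has a
character $\chi=\chi^{-1}$ and is killed by $S$. It thus lies in
$\ell'_\chi\oplus\ell'_\chi$. This is impossible, since $\Pi$ carries that space
to $\ell_\chi\oplus\ell_\chi$.
\end{proof}

Let $J[1]\subset J[2]\subset\cdots$ be the socle series of $J|_I$. Its terms are
finite dimensional, and $J[1]=J^{I_1}$. As $J|_I$ is injective and admissible,
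we can choose
\[
\psi_1,\psi_2,\ldots\in\Hom_I(J/J[1],J)\subset\End_I(J)
\]
such that, for each $m$, almost all $\psi_i$ vanish on $J[m]$, and the
restrictions of the $\psi_i$ span $\Hom_I(J[m]/J[1],J)$. Set
\[
A=k_0[t_1,t_2,\ldots],\qquad \phi=1+\sum_i t_i\psi_i.
\]
Each $\psi_i$ maps $J[m+1]$ into $J[m]$, so $\phi$ is an $I$-equivariant
automorphism of $J\otimes_{k_0}A$.

\begin{definition}
Let $\Omega$ be the smooth representation of $\Hb$ on $J\otimes_{k_0}A$ in which
$g\in K$ acts by $\rho_0(g)$ and $g\in N$ acts by $\phi\rho_0(g)\phi^{-1}$. For
an $A$-module $\MM$, write $\Omega_\MM=\Omega\otimes_A\MM$. Let $\LL$ be an
algebraic closure of the fraction field of $A$.
\end{definition}

Note that $\Omega$ is isomorphic to $J\otimes A$ as a representation of $K$, and
also as a representation of $N$.

\begin{lem}\label{lem-ss}
Every irreducible $\Hb$-subrepresentation of $\Omega_\LL$ is supersingular.
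\end{lem}

\begin{proof}
Since $\phi$ is the identity on $I_1$-invariants, Lemma~\ref{lem-J}(2) holds for
$\Omega_\LL$. By \cite{BL}, an irreducible admissible representation which is
not supersingular is a character, a principal series, or a twist of the
Steinberg representation. The second assertion of Lemma~\ref{lem-J}(2) excludes
characters. In the other two cases, the $I_1$-fixed function supported in the
open cell is an eigenvector, with nonzero eigenvalue, of
$S\Pi=\sum_\lambda\left(\begin{smallmatrix}\varpi&[\lambda]\\0&1\end{smallmatrix}\right)$.
This contradicts $(S\Pi)^2=0$.
\end{proof}

\subsection{Extensions attached to derivations}\label{subsec-KS}
Let $B$ be a commutative ring with derivations $(\partial_i)_{i\in\Sigma}$ such
that each element of $B$ is killed by almost all of them. Let $V$ be a smooth
representation of $H$ or $\Hb$ on a free $B$-module. Choose a basis, let
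$\nabla_i$ apply $\partial_i$ to coordinates, and put
\[
D_i(g)=\nabla_ig-g\nabla_i\in\End_B(V).
\]
Then $D_i(gg')=D_i(g)g'+gD_i(g')$. For fixed $g$ and $v$, we have $D_i(g)v=0$ for
almost all $i$. The three actions
\begin{align*}
g(v,w)&=\bigl(gv,\ gw+D_i(g)v\bigr),\\
g\bigl(v,(w_i)_i\bigr)&=\bigl(gv,\ (gw_i+D_i(g)v)_i\bigr),\\
g\bigl((v_i)_i,w\bigr)&=\Bigl((gv_i)_i,\ gw+\sum_iD_i(g)v_i\Bigr)
\end{align*}
therefore define $B$-split extensions
\[
e_i(V)\in\Ext^1(V,V),\qquad
a(V)\in\Ext^1(V,V^{(\Sigma)}),\qquad
b(V)\in\Ext^1(V^{(\Sigma)},V).
\]
They are smooth: if $g$ fixes $v$ and the finitely many nonzero vectors
$\nabla_iv$, then $D_i(g)v=0$ for all $i$. The $i$-th component of both $a(V)$
and $b(V)$ is $e_i(V)$.

A change of basis adds to $\nabla_i$ a $B$-linear map $f_i$, with $f_iv=0$ for
almost all $i$ when $v$ is fixed. This changes the three extensions by
isomorphisms. If $B$ is a field and $V'\subset V$ is a subrepresentation, we may
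thus compute with a basis of $V$ which extends a basis of $V'$. It follows that
the inclusion of $V'$ extends to a morphism from each of the three extensions
for $V'$ to the corresponding extension for $V$. We keep the same notation for
the base changes of these extensions.

\subsection{Infinitely many self-extensions}
Apply the construction to $\Omega$, with $\partial_i=\partial/\partial t_i$ and a
basis of $J$. With $u_i=\psi_i\phi^{-1}$, we obtain
\begin{equation}\label{eq-D}
D_i(g)=0\quad(g\in K),\qquad D_i(g)=u_ig-gu_i\quad(g\in N).
\end{equation}

\begin{lem}\label{lem-infinite}
Let $\pi\subset\Omega_\LL$ be an irreducible $\Hb$-subrepresentation. The
restrictions of the classes $e_i(\Omega)$ span an infinite dimensional subspace
of $\Ext^1_{\Hb}(\pi,\Omega_\LL)$.
\end{lem}

\begin{proof}
Let $C_n$ be $K$ for even $n$ and $N$ for odd $n$. Choose a nonzero finite
dimensional $K$-stable subspace $\pi_0\subset\pi$, and let $\pi_{n+1}$ be the
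span of $C_{n+1}\pi_n$. The $\pi_n$ are finite dimensional and exhaust $\pi$. The
complexes
\[
\mathcal C_n=\Bigl[\ind_I^{\Hb}\pi_n\longrightarrow
\ind_{C_n}^{\Hb}\pi_n\oplus\ind_{C_{n+1}}^{\Hb}\pi_{n+1}\Bigr]
\]
exhaust the resolution \eqref{eq-tree}. The quotient
$\mathcal C_{n+1}/\mathcal C_n$ is obtained by applying $\ind_{C_n}^{\Hb}$ to the
surjection
\[
\ind_I^{C_n}(\pi_{n+1}/\pi_n)\longrightarrow\pi_{n+2}/\pi_n.
\]
Let $W_n$ be the kernel of this surjection. If $W_n=0$ for all $n\geq n_0$, then
$\pi$ is the cokernel of the differential of $\mathcal C_{n_0}$, and so is
finitely presented. By Lemma~\ref{lem-ss} and Theorem~\ref{thm-wu}, we conclude
that $W_n\neq0$ for infinitely many $n$.

Applying $\Hom_{\Hb}(-,\Omega_\LL)$ to $\mathcal C_n$ gives a map of finite
dimensional spaces
\[
\delta_n:\Hom_{C_n}(\pi_n,\Omega_\LL)\oplus\Hom_{C_{n+1}}(\pi_{n+1},\Omega_\LL)
\longrightarrow\Hom_I(\pi_n,\Omega_\LL).
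\]
Let $x_n$ be the dimension of its target minus the dimension of its source.
Since $\Omega_\LL$ is injective over $C_n$, we have
\[
x_{n+1}-x_n=\dim\Hom_{C_n}(W_n,\Omega_\LL).
\]
Lemma~\ref{lem-J}(1) now gives $x_n\to\infty$, so
$\dim\operatorname{coker}\delta_n\to\infty$.

By the choice of the $\psi_i$ and injectivity, the restrictions $u_i|_{\pi_n}$
span the space of $I$-maps $\pi_n\to\Omega_\LL$ which vanish on $\pi_n^{I_1}$.
Their images in $\operatorname{coker}\delta_n$ therefore span a subspace of
codimension at most $(\dim J^{I_1})^2$.

Finally, suppose that a finite linear combination
$\sum_i\lambda_ie_i(\Omega)$ splits over $\pi$. Then there is a linear map
$f:\pi\to\Omega_\LL$ with $\sum_i\lambda_iD_i(g)=fg-gf$ on $\pi$. By
\eqref{eq-D}, the map $f$ is $K$-equivariant and $\sum_i\lambda_iu_i-f$ is
$N$-equivariant. Hence $\sum_i\lambda_iu_i$ vanishes in
$\operatorname{coker}\delta_n$. The span in the statement thus has dimension at
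least $x_n-(\dim J^{I_1})^2$ for every $n$.
\end{proof}

\begin{prop}\label{prop-tau}
There are an irreducible admissible $H$-subrepresentation
$\tau\subset\Omega_\LL$, an infinite set $\Sigma$ of indices, and extensions
\[
a(\tau)\in\Ext^1_H(\tau,\tau^{(\Sigma)}),\qquad
b(\tau)\in\Ext^1_H(\tau^{(\Sigma)},\tau)
\]
with the following properties.
\begin{enumerate}
\item The inclusion of $\tau$ extends to morphisms of extensions
$a(\tau)\to a(\Omega)_\LL$ and $b(\tau)\to b(\Omega)_\LL$, where $a(\Omega)$ and
$b(\Omega)$ are formed with $(\partial_i)_{i\in\Sigma}$.
\item The two extensions have the same components $e_i(\tau)$, $i\in\Sigma$.
These are linearly independent, and remain so after any extension of $\LL$.
\end{enumerate}
\end{prop}

\begin{proof}
By the descending chain condition, $\Omega_\LL$ has an irreducible
$\Hb$-subrepresentation $\pi$. The image $H'$ of $H$ in $\Hb$ is open, normal and
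of finite index, so $\pi|_H$ is a finite direct sum of irreducible admissible
representations. The kernel of
$\Ext^1_{\Hb}(\pi,\Omega_\LL)\to\Ext^1_H(\pi,\Omega_\LL)$ is the first cohomology
group of $\Hb/H'$ with values in the finite dimensional space
$\Hom_H(\pi,\Omega_\LL)$, and hence is finite dimensional. By
Lemma~\ref{lem-infinite}, there is an irreducible summand $\tau$ of $\pi|_H$ such
that the classes $e_i(\Omega)|_\tau$ span an infinite dimensional subspace of
$\Ext^1_H(\tau,\Omega_\LL)$.

A generator of $\tau$ has finitely many nonzero coordinates. For some $n$, it is
therefore defined over the subfield
\[
B=\overline{k_0(t_1,\dots,t_n)}\,(t_{n+1},t_{n+2},\ldots)\subset\LL.
\]
Thus $\tau=\tau_B\otimes_B\LL$ for a subrepresentation $\tau_B\subset\Omega_B$.
The derivations $\partial_i$ with $i>n$ extend to $B$. Choose an infinite set
$\Sigma$ of such indices for which the $e_i(\Omega)|_\tau$ are linearly
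independent, and apply Subsection~\ref{subsec-KS} to $\tau_B$. This gives (1).
The classes $e_i(\tau)$ are independent because they map to the classes
$e_i(\Omega)|_\tau$.

If $\sum_i\lambda_ie_i(\tau)$ splits over a field $k\supset\LL$, apply an
$\LL$-linear form $\mu:k\to\LL$ to the coefficients of a splitting. This splits
$\sum_i\mu(\lambda_i)e_i(\tau)$ over $\LL$. As $\mu$ is arbitrary, all
$\lambda_i$ vanish.
\end{proof}

\section{Postnikov towers for
\texorpdfstring{$\SL_2(E_1)\times\SL_2(E_2)$}{SL2(E1) x SL2(E2)}}

We now apply Section~\ref{sec-rank-one} to $E_1$ and $E_2$, with the same $k_0$,
$A$ and $\LL$. We add a subscript $\nu\in\{1,2\}$ to the resulting objects, and
identify each $\Sigma_\nu$ with $\N$. From here on,
\[
H=H_1\times H_2,\qquad \Hb=\Hb_1\times\Hb_2,\qquad
\Omega=\Omega_1\otimes_A\Omega_2,\qquad \tau=\tau_1\boxtimes\tau_2 .
\]
Splicing $a(\Omega_1)\otimes\Omega_2$ and $\Omega_1\otimes b(\Omega_2)$ along
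$\Omega^{(\N)}$ gives an $A$-split exact sequence of smooth $\Hb$-representations
\begin{equation}\label{eq-c}
0\longrightarrow\Omega\longrightarrow\mathcal E^{-1}\longrightarrow
\mathcal E^0\longrightarrow\Omega\longrightarrow0.
\end{equation}
Let $c_\MM$ denote the class of its tensor product with an $A$-module $\MM$. In
the same way, $a(\tau_1)$ and $b(\tau_2)$ give a class
$c(\tau)\in\Ext^2_H(\tau,\tau)$. By Proposition~\ref{prop-tau}(1), the inclusion
$\iota:\tau\to\Omega_\LL$ satisfies
\begin{equation}\label{eq-compat}
c_\LL\circ\iota=\iota\circ c(\tau).
\end{equation}

\subsection{A class of infinite rank}\label{subsec-class}
In this subsection and the next, $k$ is an algebraically closed field containing
$\LL$, and we extend the scalars of $\tau_\nu$ and $\tau$ to $k$. Note that
$\tau$ is irreducible. Let $\tau_\nu^*$ be the full linear dual of $\tau_\nu$,
viewed as a right module over the abstract group algebra $k[H_\nu]$, and set
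\[
T_{\nu,j}(V)=\Tor_j^{k[H_\nu]}(\tau_\nu^*,V).
\]
A self-extension $e$ of $\tau_\nu$ defines a linear form
\[
\langle e,-\rangle:T_{\nu,1}(\tau_\nu)\longrightarrow T_{\nu,0}(\tau_\nu)
\longrightarrow k,
\]
namely the connecting map followed by evaluation.

\begin{lem}\label{lem-tor}
\begin{enumerate}
\item The map $e\mapsto\langle e,-\rangle$ is injective on
$\Ext^1_{H_\nu}(\tau_\nu,\tau_\nu)$.
\item For every admissible cover $Q\to\tau_\nu$, the image of $T_{\nu,1}(Q)$ has
finite codimension in $T_{\nu,1}(\tau_\nu)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C\subset H_\nu$ be compact open, with topological generators
$g_1,\dots,g_n$. The finite dimensional space $\tau_\nu^C$ is the kernel of
$(g_i-1)_i:\tau_\nu\to\tau_\nu^n$. Taking double duals shows that
$(\tau_\nu^{**})^C=\tau_\nu^C$. Hence, for every smooth $V$,
\[
T_{\nu,0}(V)^*=\Hom_{H_\nu}(V,\tau_\nu^{**})=\Hom_{H_\nu}(V,\tau_\nu).
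\]
If $\langle e,-\rangle=0$ and $V$ is the middle term of $e$, then evaluation
extends from $T_{\nu,0}(\tau_\nu)$ to $T_{\nu,0}(V)$. This says that the identity
of $\tau_\nu$ extends to $V$, which proves (1).

For (2), let $V$ be the kernel of the cover. The cokernel in question embeds in
$T_{\nu,0}(V)$, so it suffices to show that $\Hom_{H_\nu}(V,\tau_\nu)$ is finite
dimensional. If $f_1,\dots,f_n$ are linearly independent elements of this space,
then $V\to\tau_\nu^n$ is surjective. An infinite independent sequence would thus
give a strictly descending chain of subrepresentations
$\bigcap_{i\leq n}\ker f_i$ in the admissible representation $V$.
\end{proof}

\begin{prop}\label{prop-class}
Let $q:Q\to\tau$ be a locally admissible cover, and let $r:\tau\to B$ be an
injection into an admissible representation of $H$. Then
\[
r\circ c(\tau)\circ q\neq0\qquad\text{in }\Ext^2_H(Q,B).
\]
\end{prop}

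\begin{proof}
Suppose that the class vanishes. Passing to a cyclic subrepresentation, we may
assume that $Q$ is admissible. The class $c(\tau)\circ q$ comes from some
$x\in\Ext^1_H(Q,B/\tau)$ under the connecting map. The middle term of $x$ is an
admissible cover of $Q$ which kills $x$. After replacing $Q$ by this cover, we
have $c(\tau)\circ q=0$.

Next we reduce to an external product. Choose nonzero $v_\nu\in\tau_\nu$ and a
lift $w\in Q$ of $v_1\otimes v_2$. Put $Q_\nu=k[H_\nu]w$. If $C\subset H_2$ is a
compact open subgroup fixing $w$, then $Q_1\subset Q^C$, so $Q_1$ is admissible
for $H_1$. Likewise, $Q_2$ is admissible for $H_2$. The rule $yw\mapsto yv_\nu$
defines a cover $Q_\nu\to\tau_\nu$. Since the two actions commute, the map
\[
Q_1\boxtimes Q_2\longrightarrow Q,\qquad
y_1w\otimes y_2w\longmapsto y_1y_2w\qquad(y_\nu\in k[H_\nu]),
\]
is well defined, and its composite with $q$ is the product of these two covers.
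Hence this product kills $c(\tau)$.

The class $c(\tau)$ defines an iterated connecting map
\[
\Tor_2^{k[H]}(\tau_1^*\otimes\tau_2^*,\tau)\longrightarrow
\Tor_0^{k[H]}(\tau_1^*\otimes\tau_2^*,\tau).
\]
Apply it to the cross product of $z_1\in T_{1,1}(\tau_1)$ and
$z_2\in T_{2,1}(\tau_2)$, and then evaluate. Connecting maps commute with cross
products up to sign, so the result is, up to sign,
\[
\beta(z_1,z_2)=\sum_{i\in\N}
\langle e_i(\tau_1),z_1\rangle\,\langle e_i(\tau_2),z_2\rangle .
\]
For fixed $z_1$, almost all of the first factors vanish, because the connecting
map of $a(\tau_1)$ takes values in $T_{1,0}(\tau_1)^{(\N)}$.

By Lemma~\ref{lem-tor}(2), the form $\beta$ vanishes on a product of two
subspaces of finite codimension. It therefore has finite rank. On the other
hand, $z_1\mapsto\beta(z_1,-)$ factors as
\[
T_{1,1}(\tau_1)\longrightarrow k^{(\N)}\longrightarrow T_{2,1}(\tau_2)^*.
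\]
By Proposition~\ref{prop-tau}(2) and Lemma~\ref{lem-tor}(1), the first map has
infinite dimensional image and the second is injective. Thus $\beta$ has
infinite rank, a contradiction.
\end{proof}

\subsection{Maps into a tower}

\begin{definition}
A \emph{tower of length $m$} on $\Omega_\MM$ is a complex $X$ with
$h^j(X)\cong\Omega_\MM$ for $-m\leq j\leq0$ and no other cohomology, such that
$\mathrm p_j(X)=c_\MM$ under these isomorphisms for $-m<j\leq0$.
\end{definition}

The following proposition turns Proposition~\ref{prop-class} into a lower bound
on cohomological amplitude.

\begin{prop}\label{prop-tower}
Let $X\in D(H)$ be a tower of length $m$ on $\Omega_k$. Let $f:Y\to X$ be a
morphism in $D(H)$, where $Y$ has locally admissible cohomology. If the image of
$h^0(f)$ contains $\tau$, then so does the image of $h^j(f)$ for every
$-m\leq j\leq0$. In particular, $h^{-m}(Y)\neq0$.
\end{prop}

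\begin{proof}
We use descending induction on $j$. Suppose that the image of $h^j(f)$ contains
$\tau$, with $j>-m$. Let $Q\subset h^j(Y)$ be the preimage of $\tau$, and let
$q:Q\to\tau$ be the resulting cover. Let $r:\Omega_k\to B$ be the cokernel of
$h^{j-1}(f)$, which is admissible. By \eqref{eq-compat} and \eqref{eq-nat},
\[
(r\iota)\circ c(\tau)\circ q
=r\circ c_k\circ h^j(f)|_Q
=r\circ h^{j-1}(f)\circ\mathrm p_j(Y)|_Q=0.
\]
Proposition~\ref{prop-class} shows that $r\iota$ is not injective. As $\tau$ is
irreducible, $r\iota=0$. Thus the image of $h^{j-1}(f)$ contains $\tau$.
\end{proof}

\subsection{Existence of towers}\label{subsec-cases}
Now let $k$ be any field containing $k_0$. We consider two choices of a compact
group $\Delta$ and an $A$-module $\MM$ with a smooth action of $\Delta$.
\begin{itemize}
\item[(I)] If $k$ has infinite transcendence degree, choose an injective
$k_0$-algebra map $A\to k$. Take $\Delta=1$ and $\MM=k$.
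\item[(II)] For arbitrary $k$, put $R=k[[s]]$ and $\KK=k((s))$. Since $k_0[[s]]$
is uncountable, there is an injective $k_0$-algebra map $A\to R$. Take
$\Delta=\Zp$ and $\MM=\KK/R$, where $1\in\Zp$ acts by $1+s$. Thus
$R=k[[\Delta]]$.
\end{itemize}
In both cases, $\MM\cong C^\infty(\Delta,k)$ as a representation of $\Delta$, and
$\Omega_\MM$ is an admissible $k$-representation of $\Hb\times\Delta$.

\begin{lem}\label{lem-exist}
In both cases, $D(\Hb\times\Delta)$ contains towers on $\Omega_\MM$ of every
length.
\end{lem}

\begin{proof}
Let $C=C_1\times C_2\times\Delta$, where $C_\nu$ is one of the subgroups $K$, $N$,
$I$ of $\Hb_\nu$. Then $\Omega_\MM|_C\cong J_1\otimes J_2\otimes\MM$, which is
injective by Lemma~\ref{lem-J}(1). As in \eqref{eq-tree}, the product of the two
trees gives a resolution of length $2$ of any smooth representation by sums of
compact inductions from these subgroups $C$. Hence
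\begin{equation}\label{eq-vanish}
\Ext^i_{\Hb\times\Delta}(\Omega_\MM,\Omega_\MM)=0\qquad\text{for }i\geq3.
\end{equation}

The representation $\Omega_\MM$ is a tower of length $0$. Let $X$ be a tower of
length $m$. The obstruction to lifting $c_\MM:\Omega_\MM\to h^0(X)[2]$ to $X[2]$
lies in $\Hom(\Omega_\MM,X'[3])$, where $X'$ is the truncation of $X$ to negative
degrees. This group vanishes by \eqref{eq-vanish}. Completing a lift to a
triangle
\[
X[1]\longrightarrow\widetilde X\longrightarrow\Omega_\MM\longrightarrow X[2]
\]
gives a tower $\widetilde X$ of length $m+1$, after adjusting the
identifications of the cohomology groups by signs.
\end{proof}

\section{Complexes without admissible models}

In this section we induce a tower to $G$ and prove the main results. In case
(II), we first need a way to pass from $\KK/R$ to the large field $\KK$.

\subsection{Generic fibres}
Keep the notation of case (II), and let $\Gamma$ be a $p$-adic Lie group. Define
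a left exact functor
\[
\VV:\Rep_k(\Gamma\times\Delta)\longrightarrow\Rep_\KK(\Gamma),\qquad
\VV(\pi)=\varinjlim_C\Hom_R(\KK,\pi^C),
\]
where $C$ runs over the compact open subgroups of $\Gamma$.

\begin{lem}\label{lem-V}
If $\pi$ is admissible, then $\VV(\pi)$ is admissible and
$\mathrm R^i\VV(\pi)=0$ for $i>0$. Consequently, on
$D^b_{\adm}(\Gamma\times\Delta)$ the functor $\mathrm R\VV$ commutes with
truncations, and $h^j(\mathrm R\VV Y)=\VV(h^jY)$.
\end{lem}

\begin{proof}
Fix a uniform open subgroup $C\subset\Gamma$. Let
$\Lambda=k[[C\times\Delta]]=R[[C]]$, and let $\mathfrak j$ be the kernel of
$\Lambda\to R$. The powers of $\mathfrak j$ are cofinal with the kernels of the
maps $\Lambda\to R[C/C']$, for $C'$ open and normal in $C$. The dual $D$ of $\pi$
is finitely generated over $\Lambda$, and
$\pi[\mathfrak j^n]=\Hom_R(D/\mathfrak j^nD,\KK/R)$. Since
$\Hom_R(\KK,\KK/R)=\KK$, we obtain
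\[
\VV(\pi)=\varinjlim_n\Hom_R(D/\mathfrak j^nD,\KK).
\]
In particular, $\VV(\pi)^C=\Hom_R(D/\mathfrak jD,\KK)$ is finite dimensional.

The ring $\Lambda$ is $\mathfrak j$-adically complete, and its associated graded
ring is a polynomial ring over $R$ in finitely many variables
\cite[Chapter~7]{DDMS}. The filtration is therefore Zariskian, and
$\mathfrak j$ has the Artin--Rees property \cite[Chapter~II]{LvO}. Since $\KK$ is
an injective $R$-module, the displayed formula shows that $\VV$ is exact on
admissible representations of $C\times\Delta$.

Restriction to an open subgroup preserves injectives, so we may compute
$\mathrm R^i\VV(\pi)$ over $C\times\Delta$. There $\pi$ has a resolution by
admissible injectives, dual to a resolution of $D$ by finite free modules. The
vanishing follows.
\end{proof}

\begin{lem}\label{lem-Vtower}
Let $\Gamma\to\Hb$ be an open continuous homomorphism. Let
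$X\in D(\Gamma\times\Delta)$ be the pullback of a tower of length $m$ on
$\Omega_{\KK/R}$. Then $\mathrm R\VV X$ is a tower of length $m$ on $\Omega_\KK$.
\end{lem}

\begin{proof}
For every smooth representation $W$ of $\Hb$ over $A$, there is a natural map
\[
W\otimes_A\KK\longrightarrow\VV(W\otimes_A\KK/R),\qquad
w\otimes x\longmapsto(y\mapsto w\otimes xy).
\]
It is an isomorphism for $W=\Omega$, because
$\Omega_{\KK/R}^C=(J_1\otimes J_2)^C\otimes_{k_0}\KK/R$ for small $C$, and the
first factor is finite dimensional. Applied to the two-term complex $\mathcal E$
in \eqref{eq-c}, it gives a morphism
$\mathcal E_\KK\to\mathrm R\VV(\mathcal E_{\KK/R})$. By Lemma~\ref{lem-V}, this
induces the preceding isomorphism on both cohomology groups. Hence
$\mathrm R\VV$ sends $c_{\KK/R}$ to $c_\KK$. Since it commutes with truncations,
the lemma follows.
\end{proof}

\subsection{Induction to \texorpdfstring{$G$}{G}}

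\begin{proof}[Proof of Theorems~\ref{thm-A} and~\ref{thm-B}]
If $\XX$ is a direct summand of a complex $C^\bullet$, then the composite
$\ker(C^0\to C^1)\to C^\bullet\to\XX$ is surjective on $h^0$. Thus it suffices to
prove the first assertion of each theorem. We may also replace $k$ by a finite
extension $k'$. Indeed, a complex $\XX$ over $k'$ can be viewed over $k$, and a
$k$-linear morphism $Q\to\XX$ extends to a $k'$-linear morphism
$Q\otimes_kk'\to\XX$. We therefore assume that $k\supseteq k_0$. We use case (I)
of Subsection~\ref{subsec-cases} for Theorem~\ref{thm-B}, and case (II) for
Theorem~\ref{thm-A}.

\emph{The complex.}
Let $Z$ be the group of $F$-points of the connected centre of $\mathbf M$. By
(H), there is a homomorphism $H\times Z\to M$ with finite central kernel, whose
image $M^\circ$ is open and of finite index. Since $P$ is proper, $Z$ has
positive dimension, and we may write $Z=Z'\times\Delta$. The natural open
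homomorphism $H\times Z\to\Hb\times\Delta$ kills every central element of finite
order, and so factors through $M^\circ$.

By Lemma~\ref{lem-exist}, there is a tower $X$ of length $d+1$ on $\Omega_\MM$.
Pull it back to $M^\circ$, and set
\[
\XX=i_M^G\Ind_{M^\circ}^MX.
\]
Its cohomology is the admissible representation
$i_M^G\Ind_{M^\circ}^M\Omega_\MM$ in each of the degrees $-d-1,\dots,0$.
Evaluation at the identity gives a surjection
$\operatorname{ev}:h^0(\XX)\to\Omega_\MM$.

Let $g:Q\to\XX$ be a morphism with $Q$ admissible, and put
$Y=L(U,Q)|_{M^\circ}$. By adjunction, $g$ factors through
$i_M^G\Ind_{M^\circ}^M(f)$ for a morphism $f:Y\to X$. Hence
\begin{equation}\label{eq-image}
\operatorname{ev}\bigl(\operatorname{im}h^0(g)\bigr)\subseteq
\operatorname{im}h^0(f).
\end{equation}
Pull $f$ back to $H\times Z$. By Theorem~\ref{thm-heyer}, the complex $Y$ is
bounded, its cohomology is admissible for $H\times Z$, and
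\begin{equation}\label{eq-amp}
h^{-d-1}(Y)=0.
\end{equation}
Note that an admissible representation of $H\times Z'$ is locally admissible for
$H$, since it is the union of its invariants under the compact open subgroups of
$Z'$.

\emph{Case \textup{(I)}.}
Extend $A\to k$ to an embedding $\LL\to\overline k$. Choose a finite subset
$\Xi\subset h^0(\XX)$ such that the $\overline k$-span of
$\operatorname{ev}(\Xi)$ in $\Omega_{\overline k}$ contains a nonzero vector of
$\tau$. Suppose that $\Xi$ lies in the image of a morphism $g:Q\to\XX$, with $Q$
locally admissible. We may take $Q$ finitely generated, and hence admissible. By
\eqref{eq-image}, the image of $h^0(f\otimes\overline k)$ contains $\tau$.
Proposition~\ref{prop-tower} gives $h^{-d-1}(Y)\neq0$, contrary to
\eqref{eq-amp}. This proves Theorem~\ref{thm-B}.

\emph{Case \textup{(II)}.}
Suppose that $Q$ is admissible and $h^0(g)$ is surjective. Then $h^0(f)$ is
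surjective by \eqref{eq-image}. Apply $\mathrm R\VV$ with $\Gamma=H\times Z'$. By
Lemmas~\ref{lem-V} and~\ref{lem-Vtower}, we get a morphism
\[
\mathrm R\VV Y\longrightarrow\mathrm R\VV X
\]
which is surjective on $h^0$. Its source has admissible cohomology, and its
target is a tower of length $d+1$ on $\Omega_\KK$. Restrict it to $H$, extend
scalars to $\overline\KK$, and extend $A\to\KK$ to an embedding
$\LL\to\overline\KK$. Proposition~\ref{prop-tower} gives
\[
\VV\bigl(h^{-d-1}(Y)\bigr)=h^{-d-1}(\mathrm R\VV Y)\neq0,
\]
again contrary to \eqref{eq-amp}. This proves Theorem~\ref{thm-A}.
\end{proof}

\begin{remark}
Let $r\geq0$, and use a tower of length $d+r+1$ instead. The same proof shows
that no complex with admissible cohomology in degrees $-r,\dots,0$ admits a
morphism to $\XX$ which is surjective on $h^0$. The failure in
Theorem~\ref{thm-A} is thus not repaired by allowing complexes of any fixed
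amplitude in place of representations.
\end{remark}

\subsection{Comparison of \texorpdfstring{$\Ext$}{Ext} groups}

\begin{proof}[Proof of Corollary~\ref{cor-ext}]
For (1), take $\XX$ as in Theorem~\ref{thm-A}, and let $\XX_l$ be its truncation
to degrees $\geq-l$. Suppose that the first map in \eqref{eq-ext} is surjective
for all admissible $\pi,\pi'$ and all $2\leq j\leq d+2$. The class of a Yoneda
extension $0\to\pi'\to\cdots\to Q\to\pi\to0$ is killed by the cover $Q\to\pi$.
Hence every class in these degrees is killed by an admissible cover.

Start with $Q_0=h^0(\XX)=\XX_0$. Given a morphism $Q_l\to\XX_l$, with $Q_l$
admissible and $0\leq l\leq d$, the obstruction to lifting it to $\XX_{l+1}$ lies
in
\[
\Ext_G^{l+2}\bigl(Q_l,h^{-l-1}(\XX)\bigr).
\]
It is killed by an admissible cover $Q_{l+1}\to Q_l$, which gives a lift
$Q_{l+1}\to\XX_{l+1}$. After $d+1$ steps, we have a morphism $Q_{d+1}\to\XX$
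which is surjective on $h^0$. This contradicts Theorem~\ref{thm-A}.

For (2), take $\XX$ as in Theorem~\ref{thm-B}, and let $Q_0\subset h^0(\XX)$ be
generated by the finite subset given there. A locally admissible cover of a
finitely generated representation contains a finitely generated admissible
cover. The same induction therefore applies with all $Q_l$ finitely generated,
and contradicts Theorem~\ref{thm-B}.
\end{proof}

\begin{thebibliography}{DDMS}

\bibitem[BL]{BL}
L.~Barthel and R.~Livn\'e, \emph{Irreducible modular representations of
$\GL_2$ of a local field}, Duke Math. J. \textbf{75} (1994).

\bibitem[Bha]{Bha}
H.~Bhatia, \emph{Admissibility of unbounded complexes of smooth
representations}, arXiv:2611.16167 (2026).

\bibitem[BJPS]{BJPS}
H.~Bhatia, Y.~Jain, C.~Perdue and B.~Savoie, \emph{Higher mod $p$ Satake
transforms: explicit formulas and images for $\GL_2$}, arXiv preprint (2026).

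\bibitem[BP]{BP}
C.~Breuil and V.~Pa\v sk\=unas, \emph{Towards a modulo $p$ Langlands
correspondence for $\GL_2$}, Mem. Amer. Math. Soc. \textbf{216} (2012).

\bibitem[CL]{CL}
R.~W.~Carter and G.~Lusztig, \emph{Modular representations of finite groups of
Lie type}, Proc. London Math. Soc. \textbf{32} (1976).

\bibitem[DDMS]{DDMS}
J.~D.~Dixon, M.~P.~F.~du Sautoy, A.~Mann and D.~Segal, \emph{Analytic pro-$p$
groups}, second edition, Cambridge University Press, 1999.

\bibitem[Em1]{Em1}
M.~Emerton, \emph{Ordinary parts of admissible representations of $p$-adic
reductive groups I. Definition and first properties}, Ast\'erisque \textbf{331}
(2010).

\bibitem[Em2]{Em2}
M.~Emerton, \emph{Ordinary parts of admissible representations of $p$-adic
reductive groups II. Derived functors}, Ast\'erisque \textbf{331} (2010).

\bibitem[EP]{EP}
M.~Emerton and V.~Pa\v sk\=unas, \emph{On the effaceability of certain
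$\delta$-functors}, Ast\'erisque \textbf{331} (2010).

\bibitem[Hey]{Hey}
C.~Heyer, \emph{The left adjoint of derived parabolic induction}, Math. Z.
\textbf{305} (2023).

\bibitem[Koh]{Koh}
J.~Kohlhaase, \emph{Smooth duality in natural characteristic}, Adv. Math.
\textbf{317} (2017).

\bibitem[LvO]{LvO}
H.~Li and F.~van Oystaeyen, \emph{Zariskian filtrations}, Kluwer, 1996.

\bibitem[Pa1]{Pa1}
V.~Pa\v sk\=unas, \emph{Coefficient systems and supersingular representations
of $\GL_2(F)$}, M\'em. Soc. Math. Fr. \textbf{99} (2004).

\bibitem[Pa2]{Pa2}
V.~Pa\v sk\=unas, \emph{The image of Colmez's Montreal functor}, Publ. Math.
IH\'ES \textbf{118} (2013).

\bibitem[SS]{SS}
P.~Schneider and C.~Sorensen, \emph{Duals and admissibility in natural
characteristic}, Represent. Theory \textbf{27} (2023).

\bibitem[Sch]{Sch}
B.~Schraen, \emph{Sur la pr\'esentation des repr\'esentations
supersinguli\`eres de $\GL_2(F)$}, J. Reine Angew. Math. \textbf{704} (2015).

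\bibitem[Ser]{Ser}
J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem[Wu]{Wu}
Z.~Wu, \emph{A note on presentations of supersingular representations of
$\GL_2(F)$}, Manuscripta Math. \textbf{165} (2021); arXiv:1911.12030.

\end{thebibliography}
\end{document}
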